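\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\sbar}{\overline{\sigma}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

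\begin{document}
\title[The Betti number bound for symplectic orbifolds]{A short proof of the Betti number bound for symplectic orbifolds of dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Menet showed that a primitively symplectic orbifold of dimension 4 satisfies $b_2\leq 23$, is smooth if $b_2=23$, and has no more than 91 singular points. We derive these statements from basic Hodge theory and one Riemann--Roch computation. The deformation theory behind the known proof is replaced by two applications of the Leibniz rule. We also express the contribution of a singular point through the number of conjugacy classes of its local fundamental group, and lower the bound on the order of this group from 1424 to 1412.
\end{abstract}

\maketitle

\section{Introduction}
An \emph{irreducible holomorphic symplectic} (IHS) manifold is a simply connected compact K\"ahler manifold whose holomorphic 2-forms are the multiples of a single symplectic form \cite{Beauville}. Few deformation types are known, and one would like to restrict their topology \emph{a priori}. The basic restriction in dimension 4 is the following, see \cite{Guan}.

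\begin{thm}[Beauville, Guan]
Every IHS fourfold satisfies $b_2\leq 23$.
\end{thm}

The proof compares two facts. By Salamon's relation \cite{Salamon}, $b_4$ is at most linear in $b_2$. By a theorem of Verbitsky \cite{Verbitsky, Bogomolov}, $\Sym^2H^2$ embeds in $H^4$, so $b_4$ is at least quadratic in $b_2$.

Many more examples appear when quotient singularities are allowed, as in Fujiki's \emph{primitively symplectic orbifolds} \cite{Fujiki} (Definition \ref{def:PSO}). Fu and Menet carried the comparison over to this class. The purpose of this note is to give a simpler proof of their main theorem \cite[Theorem 1.3]{FM}.

\begin{thm}[Fu--Menet]\label{main}
Every primitively symplectic orbifold $X$ of dimension 4 satisfies $b_2(X)\leq 23$. If $b_2(X)=23$, then $X$ is smooth.
\end{thm}

We also prove the companion statement on singularities, which is \cite[Theorem 1.4]{FM} with 1412 in place of 1424.

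\begin{thm}\label{main2}
For a primitively symplectic orbifold of dimension 4,
\begin{enumerate}[$(i)$]
\item the number of singular points does not exceed $91$;
\item no local fundamental group has order greater than $1412$.
\end{enumerate}
\end{thm}

Theorem \ref{main} and Theorem \ref{main2}$(i)$ are proved in Section \ref{sec:Proof}. Section \ref{sec:Groups} is needed only for Theorem \ref{main2}$(ii)$. We keep the strategy of Beauville and Guan, and simplify its ingredients as follows.

\begin{itemize}
\item \emph{The quadratic bound.} This is the main simplification. In \cite{FM}, the singular version of Verbitsky's theorem is imported from Bakker--Lehn \cite{BL}; a second route, through the Fujiki relation of \cite{Menet}, is indicated in \cite[Remark 3.10]{FM}. Both rest on the unobstructedness of locally trivial deformations and the local Torelli theorem. The later work of Beckmann--Song \cite{BS} on bounds for $b_2$, and of Tighe \cite{Tighe} on the cohomology of singular symplectic varieties, also uses deformations. Here the bound is proved directly on $X$, by applying a derivation of the cohomology ring to two identities (Proposition \ref{prop:quadratic}).
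\item \emph{The linear bound.} We apply Riemann--Roch once, to a virtual bundle. A single rational function shows both that the integral vanishes and that the singular points contribute with the right sign. No Chern numbers are computed and the orbifold Gauss--Bonnet theorem is not needed. The vanishing of $b_1$, quoted in \cite{FM} from \cite{Fujiki}, is also proved directly.
\item \emph{The local groups.} We do not go through the list of finite subgroups of $\SU(4)$. We use the list for $\SL_2(\C)$ and Zassenhaus's characterization of the binary icosahedral group. This also covers some groups omitted in \cite{FM}, see Remark \ref{rmk:missing}.
\end{itemize}

Several ideas below are borrowed. Combining the $\chi(\Omega^p)$ so that the Riemann--Roch integral disappears goes back to Libgober--Wood \cite{LW} and Salamon \cite{Salamon}. The particular combination that we start from appears as an outcome of the computation in \cite[Proposition 3.6]{FM}, and the estimate \eqref{eq:positive} is from \cite[Section 3.4]{FM}. The isomorphisms \eqref{eq:Lef} are those of Fujiki \cite{Fujiki87}. The derivations of Lemma \ref{lem:derivation} are Griffiths' infinitesimal variations of Hodge structure \cite{Griffiths}; on an IHS manifold they belong to the Lie algebra of Looijenga--Lunts \cite{LL} and Verbitsky \cite{Verbitsky}. Our observation is that they give the quadratic bound without being integrated to deformations.

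\section{Hodge theory and Riemann--Roch theorem for orbifolds}\label{reminders}
This section lists the general results on which Section \ref{sec:Proof} depends.

\subsection{Orbifolds and their cohomology}
An \emph{orbifold} of dimension $n$ is a connected complex space $X$ in which each point $x$ has a neighbourhood of the form $V_x/G_x$. Here the \emph{chart} $V_x$ is a neighbourhood of $0\in\C^n$, the origin maps to $x$, and $G_x\subset\GL_n(\C)$ is a finite group without complex reflections. The group $G_x$ is determined up to conjugacy and is called the \emph{local fundamental group}. The singular points of $V_x/G_x$ are the images of the points with non-trivial stabilizer \cite{Prill}.

Differential forms, tensors and vector bundles (V-bundles) on $X$ are given by compatible equivariant objects on the charts. We write $\Omega^p$ for the V-bundle of holomorphic $p$-forms and $H^{p,q}=H^q(X,\Omega^p)$, of dimension $h^{p,q}$. This space is computed by $\dbar$ on smooth $(p,q)$-forms, so the wedge product makes $\bigoplus H^{p,q}$ a bigraded ring.

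\begin{thm}[Satake \cite{Satake}, Baily \cite{Baily}; see also {\cite[Section 2.5]{PS}}]\label{thm:Hodge}
If $X$ is a compact K\"ahler orbifold of dimension $n$, then $H^*(X,\C)=\bigoplus H^{p,q}$ as graded rings, $\overline{H^{p,q}}=H^{q,p}$, and integration gives a perfect pairing $H^{p,q}\times H^{n-p,n-q}\to\C$.
\end{thm}

\subsection{Riemann--Roch theorem}
Characteristic classes of V-bundles are defined in $H^*(X,\C)$ by Chern--Weil theory. For isolated singularities, Kawasaki's formula reads as follows.

\begin{thm}[Kawasaki \cite{Kawasaki}; see also \cite{Blache}]\label{thm:RR}
For a holomorphic V-bundle $F$ on a compact orbifold $X$ with isolated singularities,
$$\chi(X,F)=\int_X\ch(F)\td(X)+\sum_{x\in\Sing X}\frac{1}{|G_x|}\sum_{g\in G_x\smallsetminus\{\id\}}\frac{\tr(g\,|\,F_x)}{\det(\id-g\,|\,\Omega^1_x)},$$
where $F_x$ and $\Omega^1_x$ are the fibres at the origin of the chart $V_x$.
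\end{thm}

Both sides are additive in $F$, so the formula holds for virtual V-bundles.

\section{Bounding Betti numbers and the number of singular points}\label{sec:Proof}

\subsection{Symplectic orbifolds}
\begin{defi}[{\cite{Fujiki}, \cite[Definition 3.1]{FM}}]\label{def:PSO}
A \emph{primitively symplectic orbifold} is a compact K\"ahler orbifold whose singular locus has codimension at least 4, and such that the space of holomorphic 2-forms on the smooth locus is spanned by an everywhere non-degenerate form $\sigma$.
\end{defi}

From now on, $X$ is such an orbifold of dimension 4, and $h:=h^{1,1}$. The singular points are isolated, so each $G_x$ acts freely on $\C^4\smallsetminus\{0\}$. By Hartogs' theorem, $\sigma$ extends to the charts. It stays non-degenerate there, because $\sigma^2$ cannot have an isolated zero. Thus $G_x\subset\Sp(4,\C)$, and we have $H^{2,0}=\C\sigma$ and $H^{0,2}=\C\sbar$. We scale $\sigma$ so that $\int_X\sigma^2\sbar^2=1$.

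Wedging with $\sigma$ and $\sigma^2$ gives isomorphisms of V-bundles $\Omega^1\simeq\Omega^3$ and $\mathcal{O}\simeq\Omega^4$. Taking cohomology and conjugating, we get isomorphisms
\begin{equation}\label{eq:Lef}
H^{1,q}\xrightarrow{\ \sigma\ }H^{3,q},\qquad H^{0,q}\xrightarrow{\ \sigma^2\ }H^{4,q},\qquad
H^{p,1}\xrightarrow{\ \sbar\ }H^{p,3},\qquad H^{p,0}\xrightarrow{\ \sbar^2\ }H^{p,4}.
\end{equation}

\begin{lemme}\label{lem:hodge}
We have $h^{1,0}=0$, $b_2=h+2$, $b_3=2h^{2,1}$ and
$$\chi(\mathcal{O})=3,\qquad \chi(\Omega^1)=h^{2,1}-2h,\qquad \chi(\Omega^2)=2-2h^{2,1}+h^{2,2}.$$
\end{lemme}
\begin{proof}
For $\theta,\theta'\in H^{1,0}$, the product $\theta\theta'$ is a multiple of $\sigma$ with square zero, hence is zero. So $\int_X(\sigma\theta)(\sbar^2\theta')=0$. By \eqref{eq:Lef}, the perfect pairing $H^{3,0}\times H^{1,4}\to\C$ then vanishes identically, and $h^{1,0}=h^{3,0}=0$. The rest follows from $h^{p,q}=h^{q,p}$ and from \eqref{eq:Lef}, which gives $\chi(\Omega^p)=2h^{p,0}-2h^{p,1}+h^{p,2}$.
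\end{proof}

\subsection{Orbifold Salamon relation}
Put $u(\lambda):=(1-\lambda)(1-\lambda^{-1})=2-\lambda-\lambda^{-1}$. Let $G\subset\Sp(4,\C)$ be a finite group acting freely on $\C^4\smallsetminus\{0\}$. Writing $\lambda_g^{\pm1},\mu_g^{\pm1}$ for the eigenvalues of $g\in G$, we set
$$\delta(G):=\frac{1}{|G|}\sum_{g\neq\id}\left(\frac{6}{u(\lambda_g)}+\frac{6}{u(\mu_g)}-1\right).$$
For a root of unity $\lambda\neq1$ we have $0<u(\lambda)\leq4$, so every summand is at least 2. Hence
\begin{equation}\label{eq:positive}
\delta(G)\geq\frac{2(|G|-1)}{|G|}\geq1\qquad\text{if }G\neq\{\id\}.
\end{equation}

\begin{prop}\label{prop:linear}
We have $\displaystyle h^{2,2}+b_3+\sum_{x\in\Sing X}\delta(G_x)=8h+64$.
\end{prop}
\begin{proof}
We apply Theorem \ref{thm:RR} to $F:=\Omega^2+4\,\Omega^1-22\,\mathcal{O}$. By Lemma \ref{lem:hodge},
$$\chi(X,F)=h^{2,2}+b_3-8h-64.$$
With $u=u(\lambda)$ and $v=u(\mu)$, the first two elementary symmetric functions of $\lambda^{\pm1},\mu^{\pm1}$ are $s_1=4-u-v$ and $s_2=2+(2-u)(2-v)$. Therefore
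\begin{equation}\label{eq:key}
\frac{s_2+4s_1-22}{uv}=1-\frac{6}{u}-\frac{6}{v}.
\end{equation}
At $(\lambda,\mu)=(\lambda_g,\mu_g)$, the left-hand side is the term of $g$ in Theorem \ref{thm:RR}. So a singular point $x$ contributes $-\delta(G_x)$.

It remains to see that the integral is zero. The tangent V-bundle is self-dual, so its odd Chern classes vanish and its Chern roots can be written $\pm y_1,\pm y_2$. Then $\td(X)=y_1^2y_2^2/\bigl(u(e^{y_1})u(e^{y_2})\bigr)$, and \eqref{eq:key} at $(\lambda,\mu)=(e^{y_1},e^{y_2})$ gives the identity of power series
$$\ch(F)\td(X)=y_1^2y_2^2\left(1-\frac{6}{u(e^{y_1})}-\frac{6}{u(e^{y_2})}\right).$$
Since $1/u(e^y)=-y^{-2}+\frac{1}{12}+O(y^2)$, the part of degree 4 is $y_1^2y_2^2\left(1-\frac12-\frac12\right)=0$.
\end{proof}

\subsection{Orbifold Verbitsky inequality}
\begin{lemme}\label{lem:derivation}
For each $\alpha\in H^{1,1}$, there is a linear operator $D_\alpha$ of bidegree $(-1,1)$ on $\bigoplus H^{p,q}$ such that $D_\alpha\sigma=\alpha$ and $D_\alpha(\varphi\psi)=(D_\alpha\varphi)\psi+\varphi(D_\alpha\psi)$ for all classes $\varphi,\psi$.
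\end{lemme}
\begin{proof}
Represent $\alpha$ by a $\dbar$-closed $(1,1)$-form $a$. Contraction with $\sigma$ is a holomorphic isomorphism $T_X\simeq\Omega^1$, under which $a$ corresponds to a $\dbar$-closed $(0,1)$-form $\kappa$ with values in $T_X$. In a chart, $\kappa=\sum_j d\bar z_j\otimes w_j$, where the $w_j$ are the vector fields of type $(1,0)$ with $a=\sum_j d\bar z_j\wedge\iota_{w_j}\sigma$.

Contraction with $\kappa$ is the globally defined operator $D=\sum_j d\bar z_j\wedge\iota_{w_j}$ on forms. It has bidegree $(-1,1)$, satisfies the Leibniz rule without signs, and sends $\sigma$ to $a$. Moreover
$$\dbar D-D\dbar=\sum_{j,k}d\bar z_k\wedge d\bar z_j\wedge\iota_{\partial w_j/\partial\bar z_k}=0,$$
because $\dbar\kappa=0$ means that $\partial w_j/\partial\bar z_k$ is symmetric in $j$ and $k$. So $D$ passes to cohomology.
\end{proof}

\begin{prop}\label{prop:quadratic}
We have $h^{2,2}\geq\frac12h(h+1)+1$.
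\end{prop}
\begin{proof}
Consider the symmetric bilinear form $q(\alpha,\beta):=2\int_X(\sigma\alpha)(\sbar\beta)$ on $H^{1,1}$. It is non-degenerate, by \eqref{eq:Lef} and the duality between $H^{3,1}$ and $H^{1,3}$. Since $H^{4,2}=\C\sigma^2\sbar$ by \eqref{eq:Lef}, and $\int_X\sigma^2\sbar^2=1$, we have
\begin{equation}\label{eq:q}
2\sigma\alpha\beta=q(\alpha,\beta)\,\sigma^2\sbar.
\end{equation}
For reasons of bidegree, $D_\alpha\sbar=0$, $D_\alpha\beta\in\C\sbar$ and $\sigma^2\beta=0$. Applying $D_\alpha$ to the last identity gives $2\sigma\alpha\beta+\sigma^2D_\alpha\beta=0$, that is,
\begin{equation}\label{eq:D}
D_\alpha\beta=-q(\alpha,\beta)\,\sbar.
\end{equation}

Let $e_1,\dots,e_h$ be a $q$-orthonormal basis of the complex vector space $H^{1,1}$. We show that $\sigma\sbar$ and the products $e_ie_j$ with $i\leq j$ are linearly independent in $H^{2,2}$. Suppose that
$$\sum_{i,j}a_{ij}e_ie_j+2c\,\sigma\sbar=0$$
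with $(a_{ij})$ a symmetric matrix. Applying $D_{e_k}$ and using \eqref{eq:D}, we find
$$2\sbar\Bigl(c\,e_k-\sum_ja_{kj}e_j\Bigr)=0\qquad\text{for all }k.$$
Multiplication by $\sbar$ is injective on $H^{1,1}$, so $(a_{ij})$ is $c$ times the identity matrix. Now multiply the relation by $2\sigma$. By \eqref{eq:q}, it becomes $c\,(h+4)\,\sigma^2\sbar=0$. Hence $c=0$, and all $a_{ij}$ vanish.
\end{proof}

\subsection{Proof of the main results}
\begin{proof}[Proof of Theorem \ref{main} and Theorem \ref{main2}$(i)$]
Propositions \ref{prop:linear} and \ref{prop:quadratic}, together with \eqref{eq:positive} and $h=b_2-2$, give
\begin{equation}\label{eq:main}
|\Sing X|\leq\sum_{x\in\Sing X}\delta(G_x)\leq 8h+63-\frac{h(h+1)}{2}=\frac{(23-b_2)(b_2+4)}{2}.
\end{equation}
Thus $b_2\leq23$, and $\Sing X$ is empty if $b_2=23$. The two factors on the right are integers with sum 27, so the right-hand side is at most $13\cdot14/2=91$.
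\end{proof}

\section{Bounding the local fundamental groups}\label{sec:Groups}
In this section, $G\subset\Sp(4,\C)$ is a finite group acting freely on $\C^4\smallsetminus\{0\}$. An abelian subgroup of $G$ acts faithfully on each of its invariant lines. So \emph{every abelian subgroup is cyclic}, and the eigenvalues of an element of order $n$ are primitive $n$-th roots of unity.

For a finite group $H$, let $k(H)$ be the number of its conjugacy classes. Recall that $H\times H$ contains exactly $|H|\,k(H)$ commuting pairs, so their proportion is $p(H):=k(H)/|H|$.

\subsection{The contribution of a singular point}
\begin{prop}\label{prop:classes}
We have $\delta(G)=k(G)-1$.
\end{prop}
\begin{proof}
For a subgroup $H\subset G$, put
$$S(H):=\sum_{g\in H\smallsetminus\{\id\}}\left(\frac{6}{u(\lambda_g)}+\frac{6}{u(\mu_g)}\right),$$
and let $P(H)=|H|\,k(H)-1$ be the number of commuting pairs other than $(\id,\id)$. The claim is that $S(G)=P(G)$. If $H$ is cyclic of order $n$, the classical formula $\sum_{j=1}^{n-1}\sin^{-2}(\pi j/n)=(n^2-1)/3$ gives
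$$S(H)=12\sum_{j=1}^{n-1}\frac{1}{4\sin^2(\pi j/n)}=n^2-1=P(H).$$
In general, sort elements and commuting pairs by the subgroup that they generate, which is cyclic. This writes $S(H)-P(H)=\sum_Cf(C)$, where $C$ runs over the non-trivial cyclic subgroups of $H$ and $f(C)$ depends only on $C$. By the cyclic case and induction on $|C|$, every $f(C)$ is zero.
\end{proof}

\begin{rmk}
For cyclic and binary dihedral groups, this is \cite[Example 3.8]{FM}. Proposition \ref{prop:linear} now reads $b_4+\sum_x(k(G_x)-1)+b_3=10b_2+46$. This is Salamon's relation for the stringy Betti numbers of $X$, in agreement with Batyrev's extension of the Libgober--Wood identity to singular projective varieties \cite{Batyrev}.
\end{rmk}

\subsection{Estimate of the order}
We use the following classical facts about finite groups.
\begin{enumerate}[(a)]
\item A finite subgroup of $\PSL_2(\C)$ is cyclic, dihedral, $\mathfrak{A}_4$, $\mathfrak{S}_4$ or $\mathfrak{A}_5$. The preimages in $\SL_2(\C)$ of $(\mathbb{Z}/2)^2$, $\mathfrak{A}_4$, $\mathfrak{S}_4$, $\mathfrak{A}_5$ have $5$, $7$, $8$, $9$ conjugacy classes respectively.
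\item A group of prime power order whose abelian subgroups are cyclic is cyclic or generalized quaternion \cite[Lemma 2.3]{Allcock}.
\item A finite group has a nilpotent normal subgroup $N$ and a perfect normal subgroup $E$ (its Fitting subgroup and its layer) which commute, and such that $NE$ contains its own centralizer \cite[Section 9A]{Isaacs}.
\item (Zassenhaus \cite{Zassenhaus}; see \cite[Section 3]{Allcock}.) A non-trivial perfect finite group acting linearly and freely on $\C^n\smallsetminus\{0\}$, $n\geq1$, is isomorphic to $\SL_2(\mathbb{F}_5)$. This group has centre of order 2 and automorphism group $\mathfrak{S}_5$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main2}$(ii)$]
Let $G=G_x$. By \eqref{eq:main} and Proposition \ref{prop:classes}, $k(G)\leq92$. Choose a normal abelian subgroup $A\subset G$ of largest order, and let $H$ be its centralizer. Then $A$ is cyclic and $H$ is normal.

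\smallskip
\emph{Case 1: $H=A$.} The group $A$ acts on $\C^4$ through at most four characters, which $G$ permutes. These characters are faithful, so the stabilizer of each is $H=A$. Hence $m:=[G:A]\leq4$. The irreducible representations of $G$ have dimension at most $m$, and the abelian group $G/A$ provides $m$ of dimension 1. Summing the squares of the dimensions,
$$|G|\leq m+m^2(92-m)\leq1412.$$

\emph{Case 2: $H\neq A$ and $|A|\geq3$.} By the choice of $A$, the group $H$ is not abelian. So a generator of $A$ has a repeated eigenvalue $\lambda\neq\pm1$. Its eigenspaces for $\lambda$ and $\lambda^{-1}$ are complementary Lagrangian planes. The group $G$ permutes them, and $H$ is the subgroup, of index at most 2, that preserves each.

Write $\C^4=U\otimes W$, with $U$ a quadratic plane and $W$ a symplectic plane, so that the two eigenspaces are $\ell\otimes W$ for the two isotropic lines $\ell\subset U$. The symplectic maps preserving each eigenspace are the $r\otimes b$ with $r\in\SO(U)$ and $b\in\SL(W)$. Those exchanging them have the same form, with $r\in\Or(U)$ a reflection. In both cases $(r,b)$ is unique up to sign, so $r\otimes b\mapsto\pm b$ defines a homomorphism $G\to\PSL(W)$. If $r\otimes\id$ lies in $G$, then $r$ is not a reflection, since the action is free. The kernel is therefore abelian. It contains $A$, so it equals $A$, and $G/A\subset\PSL(W)$.

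The group $H/A$ has no non-trivial characteristic cyclic subgroup: as $A$ is central in $H$, its preimage would be a larger normal abelian subgroup of $G$. By (a), $H/A$ is $(\mathbb{Z}/2)^2$, $\mathfrak{A}_4$, $\mathfrak{S}_4$ or $\mathfrak{A}_5$. The last two are maximal finite subgroups of $\PSL(W)$, so for them $G=H$. Two elements $r\otimes b$ and $r'\otimes b'$ of $H$ commute if and only if $b$ and $b'$ do. Hence $p(H)$ is $\frac58$, $\frac7{24}$, $\frac8{48}$ or $\frac9{120}$ respectively, again by (a). In all four cases
$$p(G)\geq\frac{p(H)}{[G:H]^2}\geq\frac{7}{96},\qquad\text{so}\qquad |G|=\frac{k(G)}{p(G)}\leq\frac{92\cdot96}{7}<1412.$$

\emph{Case 3: $|A|\leq2$.} Take $N$ and $E$ as in (c), so that $|G|\leq|Z(NE)|\cdot|\Aut(NE)|$. The Sylow subgroups of $N$ are normal in $G$, and a generalized quaternion group of order at least 16 has a characteristic cyclic subgroup of index 2. By (b), either $|N|\leq2$ or $N$ is the quaternion group of order 8. If $E$ is trivial, we get $|G|\leq2\cdot24$.

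Otherwise $E\simeq\SL_2(\mathbb{F}_5)$ by (d). A cyclic subgroup of order 4 in $N$ and one in $E$ would generate an abelian, hence cyclic, group. They would then coincide, which is impossible because $N\cap E\subset Z(E)$. So $N\subset\{\pm\id\}=Z(E)$, and $|G|\leq2\cdot120$.
\end{proof}

\begin{rmk}\label{rmk:missing}
According to \cite[Proposition 3.5$(ii)$]{FM}, $G$ always has a subgroup of index at most 2 that embeds in $\SU(2)$. This omits some groups of Case 2. For example, let $G\subset\GL(W)$, $W=\C^2$, be the product of the binary tetrahedral group and the scalar fifth roots of unity. Its action on $W\oplus W^\vee$ is symplectic, and it is free away from the origin because the two factors act freely and have coprime orders. Its abelianization has order 15, so it has no subgroup of index 2. It is non-abelian with centre of order 10, so it does not embed in $\SU(2)$. Theorem \ref{main2} shows that the bound stated in \cite{FM} is nevertheless correct.
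\end{rmk}

\begin{thebibliography}{99}

\bibitem{Allcock} D. Allcock, \emph{Spherical space forms revisited}, Trans. Amer. Math. Soc. \textbf{370} (2018), 5561--5582; arXiv:1509.00906.

\bibitem{Baily} W. L. Baily, \emph{The decomposition theorem for V-manifolds}, Amer. J. Math. \textbf{78} (1956), 862--888.

\bibitem{BL} B. Bakker and C. Lehn, \emph{The global moduli theory of symplectic varieties}, J. Reine Angew. Math. \textbf{790} (2022), 223--265.

\bibitem{Batyrev} V. Batyrev, \emph{Stringy Hodge numbers and Virasoro algebra}, Math. Res. Lett. \textbf{7} (2000), 155--164.

\bibitem{Beauville} A. Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem{BS} T. Beckmann and J. Song, \emph{Second Chern class and Fujiki constants of hyperk\"ahler manifolds}, arXiv:2201.07767.

\bibitem{Blache} R. Blache, \emph{Chern classes and Hirzebruch--Riemann--Roch theorem for coherent sheaves on complex-projective orbifolds with isolated singularities}, Math. Z. \textbf{222} (1996), 7--57.

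\bibitem{Bogomolov} F. Bogomolov, \emph{On the cohomology ring of a simple hyperk\"ahler manifold (on the results of Verbitsky)}, Geom. Funct. Anal. \textbf{6} (1996), 612--618.

\bibitem{FM} L. Fu and G. Menet, \emph{On the Betti numbers of compact holomorphic symplectic orbifolds of dimension four}, Math. Z. \textbf{299} (2021), 203--231. Statements are quoted from arXiv:2001.06643.

\bibitem{Fujiki} A. Fujiki, \emph{On primitively symplectic compact K\"ahler V-manifolds of dimension four}, Classification of algebraic and analytic manifolds (Katata, 1982), Progr. Math. \textbf{39}, Birkh\"auser, 1983, 71--250.

\bibitem{Fujiki87} A. Fujiki, \emph{On the de Rham cohomology group of a compact K\"ahler symplectic manifold}, Algebraic geometry (Sendai, 1985), Adv. Stud. Pure Math. \textbf{10}, 1987, 105--165.

\bibitem{Griffiths} P. Griffiths, \emph{Periods of integrals on algebraic manifolds, II}, Amer. J. Math. \textbf{90} (1968), 805--865.

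\bibitem{Guan} D. Guan, \emph{On the Betti numbers of irreducible compact hyperk\"ahler manifolds of complex dimension four}, Math. Res. Lett. \textbf{8} (2001), 663--669.

\bibitem{Isaacs} I. M. Isaacs, \emph{Finite group theory}, Grad. Stud. Math. \textbf{92}, Amer. Math. Soc., 2008.

\bibitem{Kawasaki} T. Kawasaki, \emph{The Riemann--Roch theorem for complex V-manifolds}, Osaka J. Math. \textbf{16} (1979), 151--159.

\bibitem{LW} A. Libgober and J. Wood, \emph{Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types}, J. Differential Geom. \textbf{32} (1990), 139--154.

\bibitem{LL} E. Looijenga and V. Lunts, \emph{A Lie algebra attached to a projective variety}, Invent. Math. \textbf{129} (1997), 361--412.

\bibitem{Menet} G. Menet, \emph{Global Torelli theorem for irreducible symplectic orbifolds}, J. Math. Pures Appl. \textbf{137} (2020), 213--237.

\bibitem{PS} C. Peters and J. Steenbrink, \emph{Mixed Hodge structures}, Ergeb. Math. Grenzgeb. (3) \textbf{52}, Springer, 2008.

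\bibitem{Prill} D. Prill, \emph{Local classification of quotients of complex manifolds by discontinuous groups}, Duke Math. J. \textbf{34} (1967), 375--386.

\bibitem{Salamon} S. Salamon, \emph{On the cohomology of K\"ahler and hyper-K\"ahler manifolds}, Topology \textbf{35} (1996), 137--155.

\bibitem{Satake} I. Satake, \emph{On a generalization of the notion of manifold}, Proc. Nat. Acad. Sci. U.S.A. \textbf{42} (1956), 359--363.

\bibitem{Tighe} B. Tighe, \emph{The Looijenga--Lunts--Verbitsky algebra for primitive symplectic varieties with isolated singularities}, \'Epijournal G\'eom. Alg\'ebrique \textbf{9} (2025), Article 6.

\bibitem{Verbitsky} M. Verbitsky, \emph{Cohomology of compact hyperk\"ahler manifolds and its applications}, Geom. Funct. Anal. \textbf{6} (1996), 601--611.

\bibitem{Zassenhaus} H. Zassenhaus, \emph{\"Uber endliche Fastk\"orper}, Abh. Math. Sem. Univ. Hamburg \textbf{11} (1935), 187--220.

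\end{thebibliography}

\end{document}
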